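\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Universality of the multivariate moment problem and the failure of
Hamburger's determinacy criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solvable moment problem on the real line has either one solution or an
infinite--dimensional set of solutions, parametrized by Nevanlinna, and
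Hamburger's criterion decides between the two cases by means of the orthogonal
polynomials. We determine, up to affine homeomorphism, all possible solution
sets in $\R^{d}$ for $d\geq2$: every non--empty metrizable compact convex set
occurs. Thus the non--negative measures with given moments may form a segment,
a disc or any metrizable Choquet simplex. At the same time the Hankel form of
the moments may be chosen larger than any prescribed Hankel form. It follows
that there are determinate measures whose orthonormal polynomials are square
summable at every point of $\mathbb{C}^{d}$, and that a determinate and an
indeterminate measure can define almost the same norm on the polynomials. We
also obtain determinate measures for which the polynomials are not dense in
$L^{p}$ for any $p>1$. The proof corrects moments by small masses placed far
out on real algebraic hypersurfaces, and it uses non--negative polynomials
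which are not sums of squares.
\end{abstract}

\section{Introduction}

The question of uniqueness in the univariate moment problem received a
complete answer in the early 1920s, in the work of Hamburger, Nevanlinna and
M.~Riesz. This answer later became a model for the theory of self--adjoint
extensions, see \cite{Akh}, \cite{SchBook}. How much of it survives in several
variables is an old question, surveyed by Fuglede in \cite{Fug}. Many
sufficient conditions for uniqueness or non--uniqueness are available, see
\cite{Nus}, \cite{Pet}, \cite{PuSche}, \cite{PuSchm}, \cite{KiPu}, but they do
not describe the set of all solutions.

Kounchev and Render \cite{KR} responded to this situation by changing the
problem. They replace non--negative measures by signed, \emph{pseudo--positive}
measures, and under a summability condition they reduce determinacy to a
sequence of univariate Stieltjes problems. When finitely many spherical
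harmonics are involved, they also identify the convex set of all solutions in
terms of univariate solution sets.

The purpose of the present paper is to find out which convex sets occur as
solution sets in the \emph{classical} multivariate problem, and whether the
orthogonal polynomials can tell them apart. It turns out that all conceivable
sets occur, even among the problems which look indeterminate by the classical
tests.

We first recall the setting. Let $\Pol$ be the space of real polynomials on
$\R^{d}$. For a linear functional $T:\Pol\rightarrow\R$ let $V(T)$ be the set
of all non--negative Borel measures $\mu$ on $\R^{d}$, with finite moments of
every order, such that
\begin{equation}
\int_{\R^{d}}q\,d\mu=T(q)\qquad\text{for all }q\in\Pol.\label{moment}
\end{equation}
We call $T$ a \emph{moment functional} if $V(T)$ is non--empty. It is
\emph{determinate} if $V(T)$ has exactly one element, and \emph{indeterminate}
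otherwise; the same words are used for the measures in $V(T)$. It is well known
that $V(T)$ is a metrizable compact convex set in the weak topology. If
$T(q^{2})>0$ for all $q\neq0$, we choose an orthonormal basis $(p_{n})$ of
$\Pol$ and put
\begin{equation}
K_{T}(z):=\sum_{n}|p_{n}(z)|^{2}=\sup\left\{  |q(z)|^{2}:T(|q|^{2})\leq
1\right\}  ,\qquad z\in\mathbb{C}^{d},\label{kernel}
\end{equation}
where $q$ ranges over the complex polynomials. For $d=1$ one has the following
three theorems, see \cite{Akh}.

\begin{property}
\label{PH}(Hamburger) $T$ is indeterminate if and only if $K_{T}(z)<\infty$
for all complex $z$. In this case $K_{T}$ is locally bounded.
\end{property}

\begin{property}
\label{PN}(Nevanlinna) If $T$ is indeterminate, then $V(T)$ is parametrized by
the Pick functions together with $\infty$. It has infinite dimension.
\end{property}

\begin{property}
\label{PR}(M. Riesz) If $\mu$ is determinate, then the polynomials are dense
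in $L^{2}(\mu)$.
\end{property}

Berg, Chen and Ismail \cite{BCI} showed that the condition in Property
\ref{PH} holds exactly when the smallest eigenvalues of the Hankel matrices
stay away from zero. Berg and Christensen \cite{BC} showed that an
indeterminate problem on the line always has absolutely continuous solutions.

For $d\geq2$, Property \ref{PR} is false by the results of Berg and Thill
\cite{BT} and of Schm\"{u}dgen \cite{Sch91}, which are the closest
predecessors of this paper. One half of Property \ref{PH} fails for a trivial
reason: the product of an indeterminate measure on $\R$ with Lebesgue measure
on $[0,1]$ is indeterminate and has $K_{T}\equiv\infty$. We are not aware of
an earlier result deciding the other half, or of an earlier example in which
$V(T)$ has finite positive dimension. Our main result is the following.

\begin{theorem}
\label{ThmMain}Let $d\geq2$. Let $C$ be a non--empty metrizable compact convex
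subset of a locally convex Hausdorff space, and let $S:\Pol\rightarrow\R$ be
an arbitrary linear functional. Then there exists a moment functional $T$ on
$\R^{d}$ such that

(i) $V(T)$ is affinely homeomorphic to $C$;

(ii) $T(q^{2})>S(q^{2})$ for every non--zero $q\in\Pol$;

(iii) all measures in $V(T)$ are carried by one closed discrete subset of
$\R^{d}$.
\end{theorem}

No condition on the support is imposed in (\ref{moment}), so (iii) is forced
by the moments alone. Part (i) characterizes the solution sets up to affine
homeomorphism, and it shows that Property \ref{PN} has no multivariate
counterpart. If $C$ is a point and $S$ is a product of indeterminate
univariate functionals, then (ii) gives a determinate $T$ with $K_{T}<\infty$
on all of $\mathbb{C}^{d}$. So the remaining half of Hamburger's criterion is
false, and so is the criterion of Berg, Chen and Ismail. From the case where
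$C$ is a segment we shall deduce that Property \ref{PR} fails for all
exponents $p>1$ at once. This is best possible, since for a determinate
measure the polynomials are always dense in $L^{1}$.

Let us describe the main argument. We construct finitely supported measures
$\mu_{c}$, depending affinely on $c\in C$, whose moments up to some degree do
not depend on $c$. We raise this degree again and again by adding small masses
far from the origin. In the limit all $\mu_{c}$ solve the same moment problem.
The difficulty is to exclude every other solution. For this we need, for each
test function $h$, a polynomial $p\geq h$ whose integral is hardly larger than
$\max_{c}\int h\,d\mu_{c}$. The degree of $p$ will be high, and masses which
are negligible for the old moments may contribute a great deal to the integral
of $p$.

The way out is to put the new masses on the zero set of the polynomial whose
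integral has to be controlled. If the leading form of a polynomial $P$ is a
product of distinct real linear factors, then on the hypersurface $\{P=0\}$
one can correct all higher moments, except those of the multiples of $P$, with
an arbitrarily small effect on the lower moments. We apply this twice. The
first polynomial $P$ interpolates $h$ at the existing nodes, apart from one
node which carries a slack variable. The second polynomial $Q$ vanishes at the
nodes, and $Q^{2}$ penalizes mass at the points where $P$ is too small. For
(ii) we multiply $Q^{2}$ by a non--negative polynomial with so many zeros that
masses at these zeros can make the Hankel form as large as we please.

Several of the tools are classical. Polynomial majorants are the basis of
M.~Riesz's approach to the moment problem, see \cite{Akh}, \cite{KiPu}.
Correcting one moment after another by remote masses goes back to Boas
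\cite{Boas}. The link between real points at infinity and the growth of
polynomials on a real variety is familiar from the work of Powers and
Scheiderer \cite{PoSche}. The polynomials with many zeros are obtained from
Robinson's sextic \cite{Rob} by substituting Chebyshev polynomials, an idea
which we take from Choi, Lam and Reznick \cite{CLR}.

The paper is organized as follows. In Section \ref{Sbalance} we show how to
make the moments of a family of measures independent of the parameter, and in
Section \ref{Shankel} how to enlarge the Hankel form. Section \ref{Smajor}
contains the central step, the construction of the majorant $p$. Theorem
\ref{ThmMain} is proved in Section \ref{Smain}. Its consequences for
determinacy are drawn in Section \ref{Sdet}, and further applications are
collected in Section \ref{Sexamples}. Section \ref{Sfinal} lists some open
questions.

We use the following notation. From now on $d\geq2$. By $\Pol_{n}$ we denote
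the polynomials of degree at most $n$, by $|x|$ the euclidean norm, and by
$\delta_{z}$ the unit mass at $z$. We write $\mu(f)$ for $\int f\,d\mu$, and
$|\sigma|$ for the variation of a signed measure $\sigma$. The spaces of real
continuous functions with compact support, and of those vanishing at infinity,
are $C_{c}(\R^{d})$ and $C_{0}(\R^{d})$. Finite measures carry the
weak$^{\ast}$ topology of the dual of $C_{0}(\R^{d})$; on the tight set $V(T)$
this is the usual weak topology. A set $U\subset\R^{d}$ is a \emph{uniqueness
set} for $\Pol_{n}$ if no non--zero $q\in\Pol_{n}$ vanishes on it. Such a set
contains a finite uniqueness set, and every linear functional on $\Pol_{n}$ is
represented by a finitely supported signed measure on it.

\section{Balancing the moments of a family of measures\label{Sbalance}}

In Sections \ref{Sbalance}--\ref{Smain} the set $C$ and the functional $S$ of
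Theorem \ref{ThmMain} are fixed.

\begin{definition}
A \textbf{family} $\mu=(\mu_{c})_{c\in C}$ is given by a finite set
$Z\subset\R^{d}$ of \emph{nodes} and by continuous affine functions
$m_{z}:C\rightarrow[0,\infty)$, through the formula
\[
\mu_{c}=\sum_{z\in Z}m_{z}(c)\,\delta_{z}.
\]
It is \textbf{balanced of degree} $n$ if $\mu_{c}(q)$ is independent of $c$
for every $q\in\Pol_{n}$. For $0<\eps\leq1$ it is
$(n,\eps)$--\textbf{small} if all its nodes satisfy $|z|>1/\eps$ and
$\mu_{c}(|x|^{n})\leq\eps$ for all $c\in C$.
\end{definition}

Families are added in the obvious way. The letter $\eps$, with or without
indices, always denotes a number in $(0,1]$. We shall use three simple facts
without comment. An $(n,\eps)$--small family is $(m,\eps)$--small for $m\leq
n$. A finite sum of $(n,\eps_{i})$--small families is $(n,\eps)$--small if
$\sum\eps_{i}\leq\eps$. For each $q\in\Pol_{n}$ there is a constant $M_{q}$
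such that $\kappa_{c}(|q|)\leq M_{q}\,\eps$ for every $(n,\eps)$--small family
$\kappa$.

First we show that a prescribed affine function can be inserted as the mass of
a new node.

\begin{lemma}
\label{Linsert}Let $\mu$ be balanced of degree $n$, and let $\varphi
:C\rightarrow[0,\infty)$ be continuous and affine. For every $\eps$ there
exist an $(n,\eps)$--small family $\kappa$, a node $z$ of $\kappa$ and a
number $\lambda>0$ such that $\mu+\kappa$ is balanced of degree $n$ and
\[
(\mu_{c}+\kappa_{c})(\{z\})=\lambda\varphi(c)\qquad\text{for all }c\in C.
\]
\end{lemma}

\begin{proof}
Take a point $z$ with $|z|>1/\eps$ which is not a node of $\mu$. Let $\sigma$
be a finitely supported signed measure on $\{|x|>1/\eps\}\setminus\{z\}$ which
agrees with $\delta_{z}$ on $\Pol_{n}$. With $A=\max_{C}\varphi$ put
\[
\kappa_{c}:=\lambda\left(  \varphi(c)(\delta_{z}-\sigma)+A|\sigma|\right)  .
\]
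These measures are non--negative and agree on $\Pol_{n}$ with $\lambda
A|\sigma|$. It remains to take $\lambda$ small.
\end{proof}

\medskip

In order to raise the degree we proceed as follows. Let $\mu$ be a family, fix
$c_{0}\in C$, and let $E$ be the span of the functionals $\mu_{c}-\mu_{c_{0}}$
on $\Pol_{m}$. In a basis $\Lambda_{1},\dots,\Lambda_{s}$ of $E$ we have
$\mu_{c}-\mu_{c_{0}}=\sum\alpha_{i}(c)\Lambda_{i}$, with continuous affine
functions $\alpha_{i}$. Choose $A$ with $|\alpha_{i}|\leq A$ for all $i$. If
$\sigma_{i}$ is a finitely supported signed measure representing $\Lambda_{i}$
on $\Pol_{m}$, then
\begin{equation}
\kappa_{c}:=\sum_{i=1}^{s}\left(  A|\sigma_{i}|-\alpha_{i}(c)\sigma
_{i}\right)  \quad\text{satisfies}\quad0\leq\kappa_{c}\leq2A\sum_{i=1}%
^{s}|\sigma_{i}|,\label{correction}
\end{equation}
and $\mu+\kappa$ is balanced of degree $m$. The numbers $A$ and $s$ do not
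depend on the choice of the $\sigma_{i}$.

\begin{lemma}
\label{Lone}Let $\mu$ be balanced of degree $n$. There is a constant $B$ with
the following property: for every $\eps$ there exists an $(n,\eps)$--small
family $\kappa$ such that $\mu+\kappa$ is balanced of degree $n+1$ and
$\kappa_{c}(|x|^{n+1})\leq B$ for all $c\in C$.
\end{lemma}

\begin{proof}
Take $m=n+1$ above, and choose the $\sigma_{i}$ on $\R^{d}\setminus\{0\}$. For
$t>0$ define $\sigma_{i}^{t}$ by $\sigma_{i}^{t}(g)=t^{-n-1}\int
g(tx)\,d\sigma_{i}(x)$. Since $\Lambda_{i}$ vanishes on $\Pol_{n}$, the
measure $\sigma_{i}^{t}$ also represents $\Lambda_{i}$ on $\Pol_{n+1}$. As
$t\rightarrow\infty$ its atoms tend to infinity and $|\sigma_{i}^{t}%
|(|x|^{n})=O(1/t)$, while $|\sigma_{i}^{t}|(|x|^{n+1})$ is constant. Use
$\sigma_{i}^{t}$ in (\ref{correction}) with large $t$.
\end{proof}

\medskip

Next we place the correction on a prescribed hypersurface.

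\begin{definition}
A polynomial of degree $e\geq1$ is called \textbf{split} if its homogeneous
part of degree $e$ is a product of $e$ pairwise non--proportional real linear
forms.
\end{definition}

\begin{lemma}
\label{Lgrowth}Let $P$ be split and let $q\in\Pol$. Suppose that $|q(x)|\leq
M|x|^{n}$ for all real zeros $x$ of $P$ outside some ball. Then $q=r+Pu$ with
$r\in\Pol_{n}$ and $u\in\Pol$.
\end{lemma}

\begin{proof}
We use induction on $m=\deg q$, the case $m\leq n$ being trivial. Let $m>n$,
let $q_{m}$ be the leading form of $q$, and let $P_{e}=\ell_{1}\cdots\ell_{e}$
be the leading form of $P$. Fix $i$. Take $v\neq0$ with $\ell_{i}(v)=0$ and
$\ell_{j}(v)\neq0$ for $j\neq i$, and take $w$ with $\ell_{i}(w)\neq0$. As
$t\rightarrow\infty$ the functions $s\mapsto t^{-e}P(t(v+sw))$ converge
locally uniformly to $P_{e}(v+sw)$, which changes sign at $s=0$. Hence there
are real numbers $s(t)\rightarrow0$ such that $x(t)=t(v+s(t)w)$ is a zero of
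$P$. The growth assumption gives
\[
q_{m}(v)=\lim_{t\rightarrow\infty}t^{-m}q(x(t))=0.
\]
The vectors $v$ in question are dense in the hyperplane $\ell_{i}=0$, so
$\ell_{i}$ divides $q_{m}$. Since the $\ell_{i}$ are pairwise
non--proportional, $q_{m}=P_{e}u_{0}$ for a form $u_{0}$. The polynomial
$q-Pu_{0}$ has smaller degree and satisfies the same assumption.
\end{proof}

\begin{lemma}
\label{Lrep}Let $P$ be split and $m\geq n$. Let $\Lambda$ be a linear
functional on $\Pol_{m}$ which vanishes on $\Pol_{n}$ and on all multiples of
$P$ in $\Pol_{m}$. Then for every $\eps$ it is represented by a finitely
supported signed measure $\sigma$ on
\[
X:=\{x\in\R^{d}:P(x)=0,\ |x|>1/\eps\}
\]
such that $|\sigma|(|x|^{n})\leq\eps$.
\end{lemma}

\begin{proof}
The functionals on $\Pol_{m}$ represented by such measures form a symmetric
convex set $\Sigma$ containing $0$. Suppose that $\Lambda\notin\Sigma$. In
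finite dimension a point outside a convex set can be properly separated from
it \cite[Theorem 11.3]{Rock}. Thus there is $q\in\Pol_{m}$ with $\sigma
(q)\leq\Lambda(q)$ for all $\sigma\in\Sigma$, and with strict inequality for
some $\sigma$. By symmetry $|\sigma(q)|\leq\Lambda(q)$ on $\Sigma$, and
therefore $\Lambda(q)>0$. Taking $\sigma=\eps|x|^{-n}\delta_{x}$ we obtain
\[
|q(x)|\leq\eps^{-1}\Lambda(q)\,|x|^{n}\qquad\text{for all }x\in X.
\]
By Lemma \ref{Lgrowth} we have $q=r+Pu$ with $r\in\Pol_{n}$, and $Pu=q-r$
belongs to $\Pol_{m}$. Hence $\Lambda(q)=0$, a contradiction.
\end{proof}

\begin{proposition}
\label{Pbalance}Let $\mu$ be balanced of degree $n$, let $m\geq n$, and let
$P$ be split. Assume that $\mu_{c}(q)$ is independent of $c$ for every
multiple $q$ of $P$ in $\Pol_{m}$. Then for every $\eps$ there exists an
$(n,\eps)$--small family $\kappa$, all of whose nodes are zeros of $P$, such
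that $\mu+\kappa$ is balanced of degree $m$.
\end{proposition}

\begin{proof}
The functionals $\Lambda_{i}$ introduced before (\ref{correction}) satisfy the
assumptions of Lemma \ref{Lrep}. Apply that lemma with $\eps/(1+2As)$ in place
of $\eps$, and define $\kappa$ by (\ref{correction}).
\end{proof}

\section{Domination of Hankel forms\label{Shankel}}

\begin{definition}
A family $\mu$ \textbf{dominates} $S$ \textbf{on} $\Pol_{a}$ if $\mu_{c}%
(q^{2})>S(q^{2})$ for all $c\in C$ and all non--zero $q\in\Pol_{a}$. It is
\textbf{admissible of order} $a$ if it dominates $S$ on $\Pol_{a}$ and is
balanced of degree $2a$.
\end{definition}

Domination is preserved when another family is added. The next lemma extends
it to a higher degree by means of masses which do not depend on $c$.

\begin{lemma}
\label{Lboost}Let $\mu$ dominate $S$ on $\Pol_{a}$, let $b>a$, and let
$U\subset\R^{d}\setminus\{0\}$ be a finite uniqueness set for $\Pol_{b}$. Put
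\[
\beta^{t}:=t^{-2a-1}\sum_{u\in U}\delta_{tu}.
\]
Given $\eps$, for all sufficiently large $t$ the constant family $\beta^{t}$
is $(2a,\eps)$--small and $\mu+\beta^{t}$ dominates $S$ on $\Pol_{b}$.
\end{lemma}

\begin{proof}
The first assertion is clear. Write $q\in\Pol_{b}$ as $q^{\prime}%
+q^{\prime\prime}$, where $q^{\prime}\in\Pol_{a}$ and $q^{\prime\prime}$
contains only monomials of degree $>a$. Let $\Vert\cdot\Vert$ be the euclidean
norm of the coefficients. Since $C$ is compact, there are constants
$\alpha,A>0$ such that for all $c$ and $q$
\[
\mu_{c}(q^{2})-S(q^{2})\geq\alpha\Vert q^{\prime}\Vert^{2}-A\Vert q^{\prime
}\Vert\,\Vert q^{\prime\prime}\Vert-A\Vert q^{\prime\prime}\Vert^{2}.
\]
Since $U$ is a uniqueness set, there is $\alpha^{\prime}>0$ such that for
$t\geq1$
\[
\beta^{t}(q^{2})\geq\alpha^{\prime}t^{-2a-1}\Vert q(t\,\cdot)\Vert^{2}%
\geq\alpha^{\prime}t\,\Vert q^{\prime\prime}\Vert^{2}.
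\]
For large $t$ the sum of the right hand sides is positive whenever $q\neq0$.
\end{proof}

\medskip

We shall need a set $U$ consisting of zeros of a non--negative polynomial $f$,
with $b$ much larger than $\frac{1}{2}\deg f$. A sum of squares cannot serve
this purpose.

\begin{lemma}
\label{Lrobinson}For every $k\geq1$ there exists a non--negative polynomial
$f\in\Pol_{6k}$ with $f(0)>0$ whose real zeros form a uniqueness set for
$\Pol_{4k-1}$.
\end{lemma}

\begin{proof}
Robinson's form
\[
x^{2}(x^{2}-y^{2})(x^{2}-z^{2})+y^{2}(y^{2}-z^{2})(y^{2}-x^{2})+z^{2}%
(z^{2}-x^{2})(z^{2}-y^{2})
\]
is non--negative by Schur's inequality. It vanishes at the ten projective
points $(1,\pm1,\pm1)$, $(1,\pm1,0)$, $(1,0,\pm1)$, $(0,1,\pm1)$. We recall
why no non--zero cubic form vanishes at all of them. The set is invariant
under sign changes of the coordinates, so it suffices to consider cubics which
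are even or odd in each variable. Up to a permutation these are $\alpha xyz$
and $x(\alpha x^{2}+\beta y^{2}+\gamma z^{2})$. The points $(1,1,1)$,
$(1,1,0)$ and $(1,0,1)$ force all coefficients to vanish.

Pass to an affine chart containing the ten points, and rescale. We obtain a
non--zero, non--negative polynomial $g$ of two variables, of degree at most
$6$, which vanishes on a set $W\subset(-1,1)^{2}$ that is a uniqueness set for
degree $3$. Let $\tau_{k}$ be the Chebyshev polynomial of degree $k$, and put
\[
f(x):=g(\tau_{k}(x_{1}),\tau_{k}(x_{2})).
\]
Suppose that $q\in\Pol_{4k-1}$ vanishes at all real zeros of $f$. In order to
show that $q=0$ we may fix $x_{3},\dots,x_{d}$, and so assume $d=2$. Comparison
of leading monomials shows that $q$ can be written as
\[
q(x)=\sum_{0\leq i,j<k}x_{1}^{i}x_{2}^{j}\,q_{ij}(\tau_{k}(x_{1}),\tau
_{k}(x_{2})),\qquad\deg q_{ij}\leq3.
\]
For $w\in W$ the equations $\tau_{k}(x_{1})=w_{1}$, $\tau_{k}(x_{2})=w_{2}$
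define a $k\times k$ grid of real zeros of $f$. The polynomial $\sum
x_{1}^{i}x_{2}^{j}q_{ij}(w)$ vanishes on this grid, so all $q_{ij}(w)$ are
zero. Hence all $q_{ij}$ are zero, and $q=0$. Finally, a translation gives
$f(0)>0$.
\end{proof}

\section{Polynomial majorants\label{Smajor}}

The following proposition is the heart of the paper. It says that a linear
inequality satisfied by a family can be made, up to a small error, a
consequence of finitely many moments.

\begin{proposition}
\label{Pmajor}Let $\mu$ be admissible of order $a$, let $h\in C_{c}(\R^{d})$,
and put $H:=\max_{c\in C}\mu_{c}(h)$. For every $\eps$ there exist an integer
$a^{\prime}>a$, a $(2a,\eps)$--small family $\kappa$ and a polynomial
$p\in\Pol_{2a^{\prime}}$ such that $\mu^{\prime}:=\mu+\kappa$ is admissible of
order $a^{\prime}$ and
\begin{equation}
p\geq h\ \text{ on }\R^{d},\qquad\mu_{c}^{\prime}(p)\leq H+\eps\ \text{ for
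all }c\in C.\label{major}
\end{equation}
\end{proposition}

\begin{proof}
After decreasing $\eps$ we may assume that $h(x)=0$ for $|x|>1/\eps$. We shall
add six families to $\mu$, and $\mu^{i}$ will denote the result of the first
$i$ additions. Each of the six families is chosen $(2a,\eps/6)$--small, in
addition to the requirements stated below. Then their sum $\kappa$ is
$(2a,\eps)$--small, and $h$ vanishes at all its nodes.

1. \emph{A slack node.} Apply Lemma \ref{Linsert} with $n=2a$ and
$\varphi(c)=H-\mu_{c}(h)$. We get a family $\mu^{1}$, admissible of order $a$,
and a node $z^{\ast}$ of mass $\lambda\varphi(c)$. On the set $Z_{1}$ of nodes
of $\mu^{1}$ define $\widetilde{h}(z^{\ast})=1/\lambda$, and $\widetilde
{h}(z)=h(z)$ for $z\neq z^{\ast}$. Then
\begin{equation}
\widetilde{h}\geq h\ \text{ on }Z_{1},\qquad\mu_{c}^{1}(\widetilde{h})=\mu
_{c}(h)+\varphi(c)=H\ \text{ for all }c.\label{slack}
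\end{equation}

2. \emph{The polynomial }$P$. Let $e$ be the larger of $a$ and the cardinality
of $Z_{1}$, and put $b=e+2$. Choose pairwise non--proportional linear forms
$\ell_{1},\dots,\ell_{2b-1}$. The union of the $b+1$ hyperplanes $\ell_{i}=1$,
$1\leq i\leq b+1$, is a uniqueness set for $\Pol_{b}$. We apply Lemma
\ref{Lboost} with a finite uniqueness set contained in this union, and we take
$t$ so large that
\[
P_{1}(x):=\prod_{i=1}^{b+1}(\ell_{i}(x)-t)
\]
has no zero in $Z_{1}$. The family $\mu^{2}=\mu^{1}+\beta^{t}$ dominates $S$
on $\Pol_{b}$ and is balanced of degree $2a$. Moreover, $P_{1}$ vanishes at
the nodes of $\beta^{t}$.

Arbitrary values at $e$ or fewer points can be interpolated in $\Pol_{e-1}$.
So there is $r\in\Pol_{e-1}$ such that
\[
P:=P_{1}\cdot\left(  \ell_{b+2}\cdots\ell_{2b-1}+r\right)
\]
coincides with $\widetilde{h}$ on $Z_{1}$. The product in the bracket has
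$b-2=e$ factors, hence $P$ is split of degree $2b-1$. By (\ref{slack}) we have
$\mu_{c}^{2}(P)=H$ for all $c$.

3. \emph{Balancing on the zeros of }$P$. The only multiples of $P$ in
$\Pol_{2b-1}$ are the scalar multiples. Hence Proposition \ref{Pbalance}
applies with $n=2a$ and $m=2b-1$. It yields a family $\mu^{3}$, balanced of
degree $2b-1$, such that
\begin{equation}
P\geq h\ \text{ at all nodes of }\mu^{3},\qquad\mu_{c}^{3}(P)=H\ \text{ for
all }c.\label{step3}
\end{equation}

4. \emph{Control at infinity.} Let $B$ be the constant of Lemma \ref{Lone} for
$\mu^{3}$ and $n=2b-1$. Choose $\gamma>0$ with
\[
\gamma\left(  \max_{c\in C}\mu_{c}^{3}(1+|x|^{2b})+2B\right)  \leq\eps/4,
\]
and put
\[
p_{0}:=P+\gamma(1+|x|^{2b}),\qquad F:=\{x\in\R^{d}:p_{0}(x)\leq h(x)\}.
\]
The set $F$ is compact, since $\deg P<2b$. By (\ref{step3}) it contains no
node of $\mu^{3}$.

Now use Lemma \ref{Lone} to add a $(2b-1,\eps_{1})$--small family $\rho$. We
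take $\eps_{1}$ so small that no node of $\rho$ lies in $F$ and $\rho
_{c}(|P|)\leq\eps/4$. Here it is essential that $B$ does not depend on
$\eps_{1}$. The family $\mu^{4}=\mu^{3}+\rho$ is admissible of order $b$, and
its set of nodes $Z_{4}$ is disjoint from $F$. Since $\rho_{c}(1+|x|^{2b}%
)\leq2B$, we have
\begin{equation}
\mu_{c}^{4}(p_{0})\leq H+\eps/2\qquad\text{for all }c.\label{step4}
\end{equation}

5. \emph{The penalty polynomial.} Put $\eta(x)=\prod_{z\in Z_{4}}|x-z|^{2}$,
which is positive on $F$. Choose $s>\deg\eta$ and affine functions
$A_{1},\dots,A_{s}$, with pairwise non--proportional linear parts, such that
each point of $Z_{4}$ is a zero of one of them. For small $\vartheta>0$ the
polynomial
\[
Q:=\eta+\vartheta A_{1}\cdots A_{s}
\]
is split, vanishes on $Z_{4}$ and is positive on $F$.

Choose $k>\max(\deg Q,b)$, let $f$ be the polynomial of Lemma
\ref{Lrobinson}, and put $a^{\prime}=\deg Q+3k$. Then $b<a^{\prime}\leq4k-1$,
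so the zeros of $f$ contain a finite uniqueness set $U$ for $\Pol_{a^{\prime}%
}$, and $0\notin U$. Apply Lemma \ref{Lboost} to $\mu^{4}$ and $U$, with
$(b,a^{\prime})$ in place of $(a,b)$. Given $\eps_{2}$, we take the new
parameter $t$ so large that the added family $\beta^{t}$ is
$(2b,\eps_{2})$--small, that $\mu^{5}=\mu^{4}+\beta^{t}$ dominates $S$ on
$\Pol_{a^{\prime}}$, and that $f(x/t)>0$ on $F$. The last requirement can be
met because $f(0)>0$. Put
\[
G(x):=Q(x)^{2}f(x/t)\in\Pol_{2a^{\prime}}.
\]

6. \emph{Balancing on the zeros of }$Q$. The family $\mu^{5}$ is balanced of
degree $2b$. For every multiple $q$ of $Q$ we have $\mu_{c}^{5}(q)=\beta
^{t}(q)$, which does not depend on $c$. By Proposition \ref{Pbalance} we can
add a $(2b,\eps_{2})$--small family with nodes on $\{Q=0\}$ so that the result
$\mu^{\prime}=\mu^{6}$ is balanced of degree $2a^{\prime}$. It is then
admissible of order $a^{\prime}$.

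The polynomial $G$ is non--negative on $\R^{d}$ and positive on $F$. It
vanishes at every node of $\mu^{\prime}$, since each node is a zero of $Q$ or
of $f(\cdot/t)$. Outside $F$ we have $p_{0}>h$. Therefore
\[
p:=p_{0}+MG
\]
satisfies $p\geq h$ on all of $\R^{d}$ if the constant $M$ is large enough,
and $\mu_{c}^{\prime}(p)=\mu_{c}^{\prime}(p_{0})$. The polynomial $p_{0}%
\in\Pol_{2b}$ was fixed before $\eps_{2}$. So we may choose $\eps_{2}$ such
that the last two families together contribute at most $\eps/2$ to its
integral. Now (\ref{step4}) gives (\ref{major}).
\end{proof}

\section{The solution set of the multivariate moment problem\label{Smain}}

We prove Theorem \ref{ThmMain} in a more precise form, in which the solutions
are prescribed on a large ball.

\begin{theorem}
\label{ThmExt}Let $\mu^{(0)}$ be admissible of order $a_{0}$, and let $\eps$
be given. Then there exist a moment functional $T$ satisfying (ii) and (iii)
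of Theorem \ref{ThmMain} and an affine homeomorphism $c\mapsto\mu_{c}$ of $C$
onto $V(T)$ with the following property. For every $c$ the measure $\mu
_{c}-\mu_{c}^{(0)}$ is non--negative, it is carried by $\{|x|>1/\eps\}$, and
its integral of $|x|^{2a_{0}}$ is at most $\eps$.
\end{theorem}

\begin{proof}
Since $C$ is compact and metrizable, there is a sequence of continuous affine
functions $\varphi_{j}:C\rightarrow[0,\infty)$, $j\geq1$, which separates its
points. Let $D\subset C_{c}(\R^{d})$ be countable and uniformly dense in
$C_{0}(\R^{d})$. Let $(h_{j})_{j\geq1}$ be a sequence in $D$ in which every
element of $D$ occurs infinitely often.

1. \emph{The induction.} We construct families $\mu^{(j)}$, admissible of
orders $a_{0}<a_{1}<\cdots$, and polynomials $p_{j}\in\Pol_{2a_{j}}$. Suppose
that $\mu^{(j-1)}$ and $p_{1},\dots,p_{j-1}$ are defined. Choose $\eps_{j}%
\leq2^{-j}\eps$ so small that all nodes of $\mu^{(j-1)}$ lie in $\{|x|\leq
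1/\eps_{j}\}$, and that every $(2a_{j-1},\eps_{j})$--small family $\kappa$
satisfies
\begin{equation}
\kappa_{c}(|p_{i}|)\leq2^{-j}\qquad\text{for }1\leq i<j.\label{later}
\end{equation}
By Lemma \ref{Linsert} we add to $\mu^{(j-1)}$ a $(2a_{j-1},\eps_{j}%
/2)$--small family so that the result $\widetilde{\mu}^{(j)}$ is admissible of
order $a_{j-1}$ and has a node $z_{j}$ of mass $\lambda_{j}\varphi_{j}(c)$,
where $\lambda_{j}>0$. Then we apply Proposition \ref{Pmajor} to
$\widetilde{\mu}^{(j)}$ and $h_{j}$, with $\min(\eps_{j}/2,1/|z_{j}|)$ in
place of $\eps$. This gives $\mu^{(j)}$, $a_{j}$ and $p_{j}$ such that
\begin{equation}
p_{j}\geq h_{j},\qquad\mu_{c}^{(j)}(p_{j})\leq\max_{c^{\prime}\in C}%
\widetilde{\mu}_{c^{\prime}}^{(j)}(h_{j})+2^{-j}.\label{stagej}
\end{equation}
The family $\mu^{(j)}-\mu^{(j-1)}$ is $(2a_{j-1},\eps_{j})$--small. The mass
at $z_{j}$ is not changed by Proposition \ref{Pmajor}, nor at any later stage.

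2. \emph{The limit.} Let $\mu_{c}$ be the increasing limit of the measures
$\mu_{c}^{(j)}$. Every ball contains only finitely many nodes, so all $\mu
_{c}$ are carried by one closed discrete set. The assertion on $\mu_{c}%
-\mu_{c}^{(0)}$ holds because $\sum\eps_{j}\leq\eps$.

Since $a_{j}\rightarrow\infty$, every continuous function $g$ of polynomial
growth is integrable, and $\mu_{c}^{(j)}(g)\rightarrow\mu_{c}(g)$ uniformly in
$c$. Hence
\[
T(q):=\mu_{c}(q),\qquad q\in\Pol,
\]
does not depend on $c$, and $c\mapsto\mu_{c}$ is a continuous affine map of
$C$ into $V(T)$. It is injective because $\mu_{c}(\{z_{j}\})=\lambda
_{j}\varphi_{j}(c)$. Thus it is a homeomorphism onto a compact convex set
$V_{0}\subset V(T)$. For non--zero $q\in\Pol_{a_{j}}$ we have $T(q^{2})\geq
\mu_{c}^{(j)}(q^{2})>S(q^{2})$, which proves (ii).

3. \emph{There are no other solutions.} The total mass of $\mu_{c}%
-\widetilde{\mu}_{c}^{(j)}$ is at most $2^{1-j}$. By (\ref{later}), the stages
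after the $j$th change the integral of $p_{j}$ by at most $2^{-j}$. Together
with (\ref{stagej}) this gives, for every $\nu\in V(T)$,
\[
\nu(h_{j})\leq\nu(p_{j})=T(p_{j})\leq\max_{c\in C}\mu_{c}(h_{j})+2^{1-j}%
\left(  1+\sup|h_{j}|\right)  .
\]
Each $h\in D$ equals $h_{j}$ for infinitely many $j$. Therefore
\[
\nu(h)\leq\max_{\mu\in V_{0}}\mu(h)
\]
for all $h\in D$. All measures involved have mass $T(1)$, so the inequality
extends to all $h\in C_{0}(\R^{d})$. Since $V_{0}$ is convex and weak$^{\ast}$
compact, the Hahn--Banach separation theorem shows that $\nu\in V_{0}$. Hence
$V(T)=V_{0}$, and (iii) follows as well.
\end{proof}

\medskip

\begin{proof}
[Proof of Theorem \ref{ThmMain}]The constant family $(1+|S(1)|)\,\delta_{0}$
is admissible of order $0$. Apply Theorem \ref{ThmExt}.
\end{proof}

\section{Determinacy and the classical criteria\label{Sdet}}

On the line, Property \ref{PH} and formula (\ref{kernel}) show that
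determinacy depends only on the equivalence class of the norm $T(q^{2})^{1/2}%
$, and that an indeterminate problem stays indeterminate when this norm is
increased. Both statements fail in several variables.

\begin{theorem}
\label{ThmHam}For every $d\geq2$ there exists a determinate moment functional
$T$ on $\R^{d}$ with the following properties.

(a) $K_{T}$ is finite and locally bounded on $\mathbb{C}^{d}$.

(b) The eigenvalues of the Hankel matrices $\left(  T(x^{\alpha+\beta
})\right)  _{|\alpha|,|\beta|\leq n}$ are bounded below by a positive constant
independent of $n$.

(c) In the completion of the complex polynomials with respect to $T$, each of
the operators of multiplication by $x_{1},\dots,x_{d}$, defined on the
polynomials, has infinite deficiency indices.

(d) For every $\lambda>0$ there exists an indeterminate moment functional
$T^{\prime}$ such that
\[
T(q^{2})\leq T^{\prime}(q^{2})\leq(1+\lambda)\,T(q^{2})\qquad\text{for all
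}q\in\Pol.
\]
\end{theorem}

\begin{proof}
Let $S_{1}$ be the moment functional of an indeterminate measure on $\R$, for
instance the log--normal distribution. Let $S$ be the moment functional of the
$d$--fold product of this measure. Then $S$ is indeterminate, and
$K_{S}(z)=\prod_{i}K_{S_{1}}(z_{i})$ is locally bounded by Property \ref{PH}.
Apply Theorem \ref{ThmMain} to this $S$ and to a set $C$ with one element. The
resulting $T$ is determinate, and (\ref{kernel}) gives $K_{T}\leq K_{S}$. This
proves (a).

Let $M$ be a bound for $K_{T}$ on the torus $|z_{1}|=\dots=|z_{d}|=1$. For a
real polynomial $q=\sum q_{\alpha}x^{\alpha}$, the mean of $|q|^{2}$ over this
torus is $\sum q_{\alpha}^{2}$. Hence $\sum q_{\alpha}^{2}\leq M\,T(q^{2})$,
which is (b).

By (a), evaluation at a point $z$ with $z_{j}=\pm i$ is a continuous
functional, and it annihilates the range of $x_{j}\mp i$. There are infinitely
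many such points, and evaluations at distinct points are linearly independent.
This gives (c). For (d) take $T^{\prime}=T+\lambda S$.
\end{proof}

\begin{remark}
If $p$ is a sum of squares, then $p(x)\leq K_{T}(x)\,T(p)$ for real $x$ by
(\ref{kernel}). In the situation of Theorem \ref{ThmHam}, sums of squares can
therefore never show that the solution has no mass at a given point. This
explains the role of Lemma \ref{Lrobinson}: the determinacy of $T$ rests on
non--negative polynomials which are not sums of squares.
\end{remark}

We turn to the density of polynomials. By the theorem of Naimark and Douglas
\cite{Dou}, the polynomials are dense in $L^{1}(\mu)$ if and only if $\mu$ is
an extreme point of its solution set. In particular they are dense when $\mu$
is determinate. The next result shows that the exponent $1$ cannot be
improved. The case $p=2$ is due to Berg and Thill \cite{BT}.

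\begin{theorem}
\label{ThmRiesz}For every $d\geq2$ there exists a determinate measure $\mu$ on
$\R^{d}$ such that the polynomials are not dense in $L^{p}(\mu)$ for any $p>1$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{ThmMain} with $C=[-1,1]$. Then
\[
V(T)=\{\mu_{0}+c\,\sigma:-1\leq c\leq1\},
\]
where $\sigma\neq0$ is a discrete signed measure which annihilates $\Pol$, and
$|\sigma|\leq\mu_{0}$.

The measure $\sigma$ has infinitely many atoms of each sign. Indeed, suppose
for instance that the set $Y$ of its negative atoms is finite. Integrating
$\prod_{y\in Y}|x-y|^{2}$ shows that $\sigma$ has no positive atom, and then
$\sigma(1)=0$ gives $\sigma=0$. So we can choose distinct atoms $y_{1}%
,y_{2},\dots$ of $\sigma$, of alternating signs, with $|\sigma|(\{y_{k}%
\})\leq2^{-k}$. Let $\mu$ be obtained from $|\sigma|$ by dividing the mass at
$y_{k}$ by $k$, for every $k$. Then $\mu\leq\mu_{0}$.

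Let $\nu\geq0$ have the same moments as $\mu$. Then $\nu+(\mu_{0}-\mu)$
belongs to $V(T)$, so $\nu=\mu+c\,\sigma$ for some $c$. The inequalities
$\nu(\{y_{k}\})\geq0$ read
\[
1/k+c\,\operatorname{sign}\sigma(\{y_{k}\})\geq0\qquad\text{for all }k,
\]
and they force $c=0$. Hence $\mu$ is determinate.

The density $g=d\sigma/d\mu$ is non--zero and $\int qg\,d\mu=0$ for all
$q\in\Pol$. For every $1\leq r<\infty$ we have
\[
\int|g|^{r}\,d\mu\leq|\sigma|(\R^{d})+\sum_{k=1}^{\infty}k^{r-1}2^{-k}<\infty.
\]
So for each $p>1$ the function $g$ defines a non--zero continuous functional
on $L^{p}(\mu)$ which vanishes on the polynomials.
\end{proof}

\section{Examples and miscellaneous results\label{Sexamples}}

\subsection{Extreme solutions}

\begin{example}
Take for $C$ a simplex with $m$ vertices. We obtain a moment problem on
$\R^{2}$ with exactly $m$ solutions $\mu$ for which the polynomials are dense
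in $L^{1}(\mu)$. Every solution is a unique convex combination of these $m$
measures.
\end{example}

By a theorem of Haydon \cite{Hay}, every non--empty Polish space is
homeomorphic to the set of extreme points of a metrizable Choquet simplex.
Theorem \ref{ThmMain} and the theorem of Naimark and Douglas now give the
following.

\begin{corollary}
Let $d\geq2$. For every non--empty Polish space $Y$ there exists a moment
functional $T$ on $\R^{d}$ such that the set of all $\mu\in V(T)$ with $\Pol$
dense in $L^{1}(\mu)$ is homeomorphic to $Y$.
\end{corollary}

\subsection{Masses at prescribed points}

The extremal problems of Chebyshev and Markov ask which masses a solution can
have at given places. In several variables the answer can be any compact
convex set of non--negative vectors.

\begin{corollary}
Let $d\geq2$, let $z_{1},\dots,z_{m}$ be distinct points of the ball
$\{|x|\leq R\}$, and let $C\subset[0,\infty)^{m}$ be non--empty, compact and
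convex. Then there exists a moment functional $T$ such that restriction to
this ball maps $V(T)$ bijectively onto
\[
\{c_{1}\delta_{z_{1}}+\dots+c_{m}\delta_{z_{m}}:c\in C\}.
\]
\end{corollary}

\begin{proof}
Choose $z_{0}$ outside the ball and $A>\max_{C}(c_{1}+\dots+c_{m})$. For $S=0$
the family
\[
\mu_{c}^{(0)}=\sum_{i=1}^{m}c_{i}\delta_{z_{i}}+\Big(A-\sum_{i=1}^{m}%
c_{i}\Big)\delta_{z_{0}}
\]
is admissible of order $0$. Apply Theorem \ref{ThmExt} with $1/\eps\geq R$.
\end{proof}

\subsection{Approximation of arbitrary moment sequences}

Each type of solution set occurs arbitrarily close to each moment sequence, in
the topology of termwise convergence.

\begin{corollary}
Let $d\geq2$, let $T_{0}$ be a moment functional on $\R^{d}$, and let $C$ be
as in Theorem \ref{ThmMain}. For every $a$ and $\eps$ there exists a moment
functional $T$ such that $V(T)$ is affinely homeomorphic to $C$ and
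\[
|T(x^{\alpha})-T_{0}(x^{\alpha})|\leq\eps\qquad\text{for }|\alpha|\leq2a.
\]
\end{corollary}

\begin{proof}
By the Richter--Tchakaloff theorem (see \cite{SchBook}), $T_{0}$ agrees on
$\Pol_{2a}$ with a finitely supported non--negative measure. Regard this
measure as a constant family. It is admissible of order $a$ for $S(q)=-\int
q(x)e^{-|x|^{2}}dx$, and Theorem \ref{ThmExt} applies.
\end{proof}

\section{Concluding Remarks\label{Sfinal}}

The assumption $d\geq2$ enters in two places. Split polynomials exist in every
degree and have unbounded zero sets; this is what gives part (i) of Theorem
\ref{ThmMain}. Non--negative polynomials need not be sums of squares; this is
what makes part (ii) compatible with (i). The second fact is the well known
obstacle to extending the univariate \emph{existence} theorem. Theorem
\ref{ThmHam} shows that it also obstructs the univariate \emph{uniqueness}
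theorem.

Our results give some support to the point of view of Kounchev and Render
\cite{KR}. A description of the solutions through independent univariate
problems, like the one they obtain for pseudo--positive measures, cannot hold
for all non--negative measures, since the solution set may be a disc or a
polygon. A theory of this kind has to restrict or change the class of measures.

The construction has two limitations. The solutions are discrete, and we do
not know whether a solution set of finite positive dimension can contain a
measure with a positive density. Furthermore, the proof gives no upper bound
for the growth of the moments. It would be interesting to know whether part
(i) of Theorem \ref{ThmMain} remains true for moment sequences which only just
violate Carleman's condition.

\begin{thebibliography}{99}

\bibitem{Akh}N. I. Akhiezer, \emph{The Classical Moment Problem and Some
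Related Questions in Analysis}, Oliver and Boyd, Edinburgh, 1965.

\bibitem{BCI}C. Berg, Y. Chen, M. E. H. Ismail, Small eigenvalues of large
Hankel matrices: the indeterminate case, \emph{Math. Scand.} 91 (2002), 67--81.

\bibitem{BC}C. Berg, J. P. R. Christensen, Density questions in the classical
theory of moments, \emph{Ann. Inst. Fourier} 31 (1981), 99--114.

\bibitem{BT}C. Berg, M. Thill, Rotation invariant moment problems,
\emph{Acta Math.} 167 (1991), 207--227.

\bibitem{Boas}R. P. Boas, The Stieltjes moment problem for functions of
bounded variation, \emph{Bull. Amer. Math. Soc.} 45 (1939), 399--404.

\bibitem{CLR}M. D. Choi, T. Y. Lam, B. Reznick, Real zeros of positive
semidefinite forms I, \emph{Math. Z.} 171 (1980), 1--26.

\bibitem{Dou}R. G. Douglas, On extremal measures and subspace density,
\emph{Michigan Math. J.} 11 (1964), 243--246.

\bibitem{Fug}B. Fuglede, The multidimensional moment problem,
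\emph{Expo. Math.} 1 (1983), 47--65.

\bibitem{Hay}R. Haydon, A new proof that every Polish space is the extreme
boundary of a simplex, \emph{Bull. London Math. Soc.} 7 (1975), 97--100.

\bibitem{KiPu}D. P. Kimsey, M. Putinar, Moment indeterminateness: the Marcel
Riesz variational principle, arXiv preprint, 2023.

\bibitem{KR}O. Kounchev, H. Render, Reconsideration of the multivariate moment
problem and a new method for approximating multivariate integrals, arXiv
preprint, 2005.

\bibitem{Nus}A. E. Nussbaum, Quasi-analytic vectors, \emph{Ark. Mat.} 6
(1965), 179--191.

\bibitem{Pet}L. C. Petersen, On the relation between the multidimensional
moment problem and the one-dimensional moment problem, \emph{Math. Scand.} 51
(1982), 361--366.

\bibitem{PoSche}V. Powers, C. Scheiderer, The moment problem for non-compact
semialgebraic sets, \emph{Adv. Geom.} 1 (2001), 71--88.

\bibitem{PuSche}M. Putinar, C. Scheiderer, Multivariate moment problems:
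geometry and indeterminateness, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5)
5 (2006), 137--157.

\bibitem{PuSchm}M. Putinar, K. Schm\"{u}dgen, Multivariate determinateness,
\emph{Indiana Univ. Math. J.} 57 (2008), 2931--2968.

\bibitem{Rob}R. M. Robinson, Some definite polynomials which are not sums of
squares of real polynomials, in: \emph{Selected Questions of Algebra and
Logic}, Nauka, Novosibirsk, 1973, 264--282.

\bibitem{Rock}R. T. Rockafellar, \emph{Convex Analysis}, Princeton University
Press, 1970.

\bibitem{Sch91}K. Schm\"{u}dgen, On determinacy notions for the two
dimensional moment problem, \emph{Ark. Mat.} 29 (1991), 277--284.

\bibitem{SchBook}K. Schm\"{u}dgen, \emph{The Moment Problem}, Graduate Texts
in Mathematics 277, Springer, 2017.

\end{thebibliography}

\end{document}
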